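\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\II}{I\!I}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\tF}{\widetilde{\mathscr{F}}}
\newcommand{\tH}{\widetilde{\mathscr{H}}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}

\title{A Short Proof of the Variational Formulas\\ for the Mixed Principal Eigenvalue in Dimension One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract}\quad Chen, Wang and Zhang gave six variational formulas for the principal eigenvalue of a one-dimensional elliptic operator with Neumann--Dirichlet boundaries. We prove all six, together with the attainment of the suprema, from two elementary estimates and one power series. The proof needs no prior knowledge of the eigenfunction, and it treats finite and infinite intervals at once. We also correct two endpoint conditions in the statement of the differential form.

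\medskip
\noindent\textbf{Keywords}\quad Principal eigenvalue, variational formula, Hardy inequality, shooting method

\noindent\textbf{MSC}\quad 60J60, 34L15

\section{Introduction}

This note returns to the main theorem of Chen, Wang and Zhang \cite[Theorem 1]{CWZ}, the continuous counterpart of a result on birth--death processes in \cite{C10}. Consider an elliptic operator on $(0,D)$, $D\leqslant\infty$, with a Neumann boundary at $0$ and a Dirichlet boundary at $D$ (the ND-case). The theorem expresses its principal eigenvalue $\lambda_0$ both as a ``$\sup\inf$'' and as an ``$\inf\sup$'', in each of three forms: single integral, double integral and differential.

Section 2 states the theorem, and Section 3 contains the whole proof. In Section 4 we recover, in a few more lines, the accompanying results of \cite{CWZ} on the boundary condition at $D$ and on other classes of test functions. The DN- and NN-cases are not discussed.

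The proof in \cite{CWZ} begins with a study of the eigenfunction of $\lambda_0$. This involves the strict monotonicity of the eigenvalue in the interval, a comparison with the NN-eigenvalue, earlier results on the shape of eigenfunctions, and the behavior at infinity. Two circles of inequalities then connect the six formulas. The later proof for the $p$-Laplacian \cite{CWZp} follows a similar plan. These are the only proofs of the complete statement known to us.

We reverse the order. First we show that every test function gives a bound. Then we apply these bounds to the solution $u_\lambda$ of the \emph{initial} value problem $Lu=-\lambda u$, $u(0)=1$, $u'(0)=0$, which is an explicit power series in $\lambda$. If $u_\lambda$ stays positive, it is a test function for the lower formulas. If not, then up to its first zero it is a test function for the upper ones. So the first alternative occurs for $\lambda<\lambda_0$ and the second for $\lambda>\lambda_0$, and all six formulas are sharp. The preliminary study of the eigenfunction and the two circles are no longer needed.

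The ingredients are not new. The two estimates in Lemma \ref{L1}, and the passage from $f$ to $f\II(f)$, are in substance those of Chen \cite{C99,C01} and of \cite{CWZ}. Bounding an eigenvalue by $-Lg/g$ goes back to Barta \cite{Ba}. The alternative for $u_\lambda$ is a case of Sturm's oscillation theory \cite[Chapter XI]{Ha}. Positive solutions of differential equations were used for weighted Hardy inequalities by Beesack \cite{Be}, Tomaselli \cite{To} and Gurka \cite{Gu}, and the initial value problem for the Riccati and Sturm--Liouville equations was used for the same purpose by Bobkov and G\"otze \cite{BG}. Our contribution is the arrangement, in which the easy half of the theorem proves the other half. No result of these papers is used below.

\section{The ND-case}

Let $0<D\leqslant\infty$. When $D=\infty$, the symbol $[0,D]$ stands for $[0,\infty)$ and $f(D)$ for $\lim_{x\to\infty}f(x)$. Put
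$$L=a(x)\frac{\dd^2}{\dd x^2}+b(x)\frac{\dd}{\dd x},\quad C(x)=\int_0^x\frac ba,\quad
\mu(\dd x)=\frac{e^{C(x)}}{a(x)}\dd x,\quad \nu(\dd x)=e^{-C(x)}\dd x.$$
The standing hypothesis is that of \cite{CWZ}:
\begin{equation}\label{hyp}
\begin{gathered}
a,\ b\text{ are Borel measurable and } a>0\text{ on }(0,D);\\
b/a\text{ and }e^C/a\text{ are locally integrable on }[0,D].
\end{gathered}
\end{equation}
Thus $C$ is continuous on $[0,D]$, and $\mu$ is finite on its compact subsets. Write
$$\mu(f)=\int_0^Df\,\dd\mu,\qquad Jf(x)=\int_0^xf\,\dd\mu,\qquad \E(f)=\int_0^De^Cf'^2\,\dd x.$$
Call $f\in\sC^1(0,D)\cap\sC[0,D]$ \emph{admissible} if it vanishes outside a compact set and $f(D)=0$. The principal eigenvalue is
\begin{equation}\label{def}
\lambda_0=\inf\{\E(f): f\text{ is admissible},\ \mu(f^2)=1\}\in[0,\infty).
\end{equation}

With $\supp f=\{f\neq0\}$, the three operators are
$$I(f)=\frac{Jf}{-e^Cf'},\qquad
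\II(f)(x)=\frac1{f(x)}\int_{(x,D)\cap\,\supp f}Jf\,\dd\nu,\qquad
R(h)=-(ah^2+bh+ah').$$
The test functions for the lower estimates are
\begin{align*}
\sF_I&=\{f\in\sC^1(0,D)\cap\sC[0,D]: f>0\text{ and }f'<0\text{ on }(0,D)\},\\
\sF_{\II}&=\{f\in\sC[0,D]: f>0\text{ on }(0,D)\},\\
\sH^\circ&=\{h\in\sC^1(0,D)\cap\sC[0,D): h(0)=0,\ h\leqslant0,\\
&\hspace{3.5cm}\text{and }h<0\text{ on }(0,D)\text{ if }\nu(0,D)<\infty\},\\
\sH&=\sH^\circ\cap\sC[0,D].
\end{align*}
In particular $\sH=\sH^\circ$ when $D=\infty$. Those for the upper estimates are
\begin{align*}
\tF_I&=\{f:\text{for some }0\leqslant x_0<x_1<D,\ f\in\sC^1(x_0,x_1)\cap\sC[x_0,x_1],\\
&\hspace{1.5cm} f'<0\text{ on }(x_0,x_1),\text{ and } f=f(\cdot\vee x_0)\one_{[0,x_1)}\},\\
\tF_{\II}&=\{f\not\equiv0:\text{for some }x_0\in(0,D),\ f\in\sC[0,x_0]\text{ and }f=f\one_{[0,x_0)}\},\\
\tH&=\{h:\text{for some }x_0\in(0,D),\ h\in\sC^1(0,x_0)\cap\sC[0,x_0),\ h(0)=0,\\
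&\hspace{1.5cm} h|_{(0,x_0)}<0,\ h(x_0-)=-\infty,\ h|_{[x_0,D]}=0,\text{ and }\inf\nolimits_{(0,x_0)}R(h)>0\}.
\end{align*}
We set $1/0=\infty$ and $1/\infty=0$. The break points $x_0$, $x_1$, where a derivative may fail to exist, are omitted from suprema involving $I$ or $R$.

\begin{thm}[Chen, Wang and Zhang]\label{T}
Assume \eqref{hyp}.

$(1)$ Single integral forms:
$$\inf_{f\in\tF_I}\,\sup_{(0,D)}I(f)^{-1}=\lambda_0=\max_{f\in\sF_I}\,\inf_{(0,D)}I(f)^{-1}.$$

$(2)$ Double integral forms:
$$\inf_{f\in\tF_{\II}}\,\sup_{\supp f}\II(f)^{-1}=\lambda_0=\max_{f\in\sF_{\II}}\,\inf_{(0,D)}\II(f)^{-1}.$$

$(3)$ Differential forms: if also $a,b\in\sC[0,D]$, then
$$\inf_{h\in\tH}\,\sup_{(0,D)}R(h)=\lambda_0=\sup_{h\in\sH}\,\inf_{(0,D)}R(h)=\max_{h\in\sH^\circ}\,\inf_{(0,D)}R(h).$$
\end{thm}

\begin{rem}
Part (3) differs from the printed statement in \cite{CWZ} at two endpoints. Both changes agree with the functions $h=g'/g$ used in the proof there, and both are necessary. To see this, take $L=\dd^2/\dd x^2$ on $(0,1)$, so that $\lambda_0=k^2$ with $k=\pi/2$.

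(i) In \cite{CWZ}, the class $\tH$ is defined with $h\in\sC[0,x_0]$ in place of $h(x_0-)=-\infty$. But $R(h)>0$ forces $h'<0$, so $h$ cannot return continuously to $h(x_0)=0$, and that class is empty. Allowing a finite jump at $x_0$ does not help. It admits $h=-\varepsilon x\one_{[0,1/2)}$ for $0<\varepsilon<1$, which has $\sup R(h)=\varepsilon$, so the infimum would be $0$.

(ii) In \cite{CWZ}, the supremum is said to be attained in $\sH$. For finite $D$ one has to pass to $\sH^\circ$. Indeed, $R(h)\geqslant k^2$ gives $(\arctan(h/k))'\leqslant-k$. With $h(0)=0$ this yields $h(x)\leqslant-k\tan kx$, which is unbounded near $1$.
\end{rem}

\section{Proof of the result in Section 2}

Two lemmas are needed. The first compares $\lambda_0$ with $\kappa$ whenever $-e^Cg'-\kappa Jg$ has a sign. We use the following instance of Fubini's theorem. If $p\leqslant D$ is finite, $f$ is continuous on $[0,p]$, and $g$ is Lipschitz on $[0,p]$ with $g(p)=0$, then
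\begin{equation}\label{fub}
\int_0^p(-g')\,Jf\,\dd x=\int_0^pfg\,\dd\mu.
\end{equation}

\begin{lem}\label{L1}
Let $\kappa>0$.

$(1)$ Suppose that $g\in\sC^1(0,D)\cap\sC[0,D)$ satisfies $g>0$ and $-e^Cg'\geqslant\kappa Jg$ on $(0,D)$. Then $\kappa\,\mu(\phi^2)\leqslant\E(\phi)$ for all $\phi\in\sC^1(0,D)\cap\sC[0,D]$ with $\phi(D)=0$. In particular, $\lambda_0\geqslant\kappa$.

$(2)$ Let $p\leqslant D$ be finite, and let $g\not\equiv0$ be Lipschitz on $[0,p]$ and zero on $[p,D]$. Then $\lambda_0\,\mu(g^2)\leqslant\E(g)$. If moreover $0\leqslant-e^Cg'\leqslant\kappa Jg$ a.e.\ on $(0,p)$, then $\lambda_0\leqslant\kappa$.
\end{lem}

\begin{proof}
(1) We have $g'<0<g$ on $(0,D)$, so the Cauchy--Schwarz inequality gives
$$\phi(x)^2\leqslant\int_x^D|g'|\,\dd t\int_x^D\frac{\phi'^2}{|g'|}\,\dd t\leqslant g(x)\int_x^D\frac{\phi'^2}{|g'|}\,\dd t.$$
Integrating against $\mu$ and exchanging the order of integration, we obtain
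$$\mu(\phi^2)\leqslant\int_0^D\phi'^2\,\frac{Jg}{|g'|}\,\dd t\leqslant\kappa^{-1}\E(\phi).$$

(2) Choose continuous $\psi_n$, compactly supported in $(0,p)$, with $\psi_n\to g'$ in $L^2(0,p)$. The functions $g_n(x)=-\int_x^D\psi_n$ are admissible, $g_n\to g$ uniformly, and $\E(g_n)\to\E(g)$. Hence $\lambda_0\,\mu(g^2)\leqslant\E(g)$. Under the additional assumption, \eqref{fub} gives
\[\E(g)=\int_0^p(-g')(-e^Cg')\,\dd x\leqslant\kappa\int_0^p(-g')\,Jg\,\dd x=\kappa\,\mu(g^2).\qedhere\]
\end{proof}

Next we construct $u_\lambda$. Let $Vf(x)=\int_0^xJf\,\dd\nu$ and $M=V1$. Since $M$ is increasing and $\dd M=J1\,\dd\nu$, we have $V(M^n)\leqslant M^{n+1}/(n+1)$, and so $0\leqslant V^n1\leqslant M^n/n!$. Therefore
$$u_\lambda=\sum_{n\geqslant0}(-\lambda)^nV^n1$$
converges locally uniformly in $(\lambda,x)\in\mathbb R\times[0,D]$. The sum is continuous in $(\lambda,x)$ and satisfies $u_\lambda=1-\lambda Vu_\lambda$. That is, $u_\lambda\in\sC^1[0,D]$ and
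\begin{equation}\label{ivp}
u_\lambda(0)=1,\qquad -e^Cu_\lambda'=\lambda Ju_\lambda.
\end{equation}

\begin{lem}\label{L2}
$(1)$ If $\lambda>\lambda_0$, then $u_\lambda$ has a zero in $(0,D)$.

$(2)$ If $0<\lambda<\lambda_0$, then $u_\lambda>0$ on $[0,D]$.

$(3)$ If $\lambda_0>0$, then $u_{\lambda_0}>0$ on $[0,D)$.
\end{lem}

\begin{proof}
(1) Otherwise $u_\lambda>0$ on $(0,D)$, and Lemma \ref{L1}\,(1) gives $\lambda_0\geqslant\lambda$.

(2) Otherwise $u_\lambda$ has a first zero $p$, and Lemma \ref{L1}\,(2), applied to $u_\lambda\one_{[0,p)}$, gives $\lambda_0\leqslant\lambda$.

(3) Letting $\lambda\uparrow\lambda_0$ in (2), we get $u_{\lambda_0}\geqslant0$. By \eqref{ivp}, $u_{\lambda_0}'<0$ on $(0,D)$. A strictly decreasing nonnegative function on $[0,D)$ is positive.
\end{proof}

Whenever $R$ appears below, $a$ and $b$ are assumed continuous. On a subinterval of $(0,D)$ where $g$ is positive and $\sC^2$, we have $R(g'/g)=-Lg/g$, and hence, for every constant $\kappa$,
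\begin{equation}\label{ric}
(-e^Cg'-\kappa Jg)'=\big(R(g'/g)-\kappa\big)\,g\,e^C/a.
\end{equation}
Also $u_\lambda\in\sC^2(0,D)$ by \eqref{ivp}. So \eqref{ric} shows that $R(u_\lambda'/u_\lambda)=\lambda$ wherever $u_\lambda>0$ in $(0,D)$.

\begin{proof}[Proof of Theorem \ref{T}]
(a) \emph{Each inner infimum $\kappa$ on the right-hand sides is at most $\lambda_0$.} We may assume $\kappa>0$. It suffices to find $g$ as in Lemma \ref{L1}\,(1).
\begin{itemize}
\item For $f\in\sF_I$, take $g=f$.
\item For $f\in\sF_{\II}$, take $g(x)=\int_x^DJf\,\dd\nu$. Then $\kappa g\leqslant f$ on $(0,D)$, so $g$ is finite and $-e^Cg'=Jf\geqslant\kappa Jg$.
\item For $h\in\sH^\circ$, take $g(x)=\exp\int_0^xh$. The function $-e^Cg'-\kappa Jg$ vanishes at $0$ and is nondecreasing by \eqref{ric}.
\end{itemize}

(b) \emph{Each inner supremum $\kappa$ on the left-hand sides is at least $\lambda_0$.} We may assume $\kappa<\infty$. In each case we apply Lemma \ref{L1}\,(2).
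\begin{itemize}
\item For $f\in\tF_I$, take $g=f$ and $p=x_1$. Then $0\leqslant-e^Cg'\leqslant\kappa Jg$ on $(0,p)\setminus\{x_0\}$, which also shows that $g$ is Lipschitz.
\item For $f\in\tF_{\II}$, let $S=\supp f$, $p=x_0$ and $g(x)=\int_{(x,D)\cap S}Jf\,\dd\nu$. Then $g$ is Lipschitz and $-e^Cg'=\one_SJf$ a.e. On $S$ we have $g\neq0$ and $f/g\leqslant\kappa$. By \eqref{fub},
$$0\leqslant\E(g)=\int_0^p(-g')\,Jf\,\dd x=\int_Sfg\,\dd\mu\leqslant\kappa\int_Sg^2\,\dd\mu.$$
Hence $\kappa\geqslant0$ and $\lambda_0\,\mu(g^2)\leqslant\E(g)\leqslant\kappa\,\mu(g^2)$.
\item For $h\in\tH$, let $p=x_0$ and $g(x)=\one_{[0,p)}(x)\exp\int_0^xh$. By \eqref{ric}, $0\leqslant-e^Cg'\leqslant\kappa Jg$ on $(0,p)$. As $g\leqslant1$, the derivative $g'$ is bounded there, so $g=g'/h\to0$ as $x\uparrow p$. Thus $g$ is Lipschitz on $[0,p]$.
\end{itemize}

(c) \emph{The upper estimates are sharp.} Let $\lambda>\lambda_0$. By Lemma \ref{L2}\,(1), $u_\lambda$ has a first zero $p\in(0,D)$, and $u_\lambda'<0$ on $(0,p]$ by \eqref{ivp}. Hence
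$$f=u_\lambda\one_{[0,p)}\in\tF_I\subset\tF_{\II},\qquad h=(u_\lambda'/u_\lambda)\one_{[0,p)}\in\tH.$$
Equation \eqref{ivp} and its integral over $(x,p)$ give $I(f)^{-1}=\lambda$ on $(0,p)$ and $\II(f)^{-1}=\lambda$ on $[0,p)$. We also have $R(h)=\lambda$ on $(0,p)$, while $I(f)^{-1}=R(h)=0$ on $(p,D)$. So all three inner suprema equal $\lambda$. Now let $\lambda\downarrow\lambda_0$.

(d) \emph{The lower estimates are sharp when $\lambda_0>0$.} Let $u=u_{\lambda_0}$. By Lemma \ref{L2}\,(3) and \eqref{ivp}, we have $u\in\sF_I\subset\sF_{\II}$ and $u'/u\in\sH^\circ$. On $(0,D)$,
$$I(u)^{-1}=R(u'/u)=\lambda_0,\qquad \II(u)^{-1}=\frac{\lambda_0\,u}{u-u(D)}\geqslant\lambda_0.$$
By (a), the three maxima are attained. For $0<\lambda<\lambda_0$, Lemma \ref{L2}\,(2) shows that $u_\lambda'/u_\lambda\in\sH$, and $R(u_\lambda'/u_\lambda)=\lambda$. So the supremum over $\sH$ is $\lambda_0$ too.

(e) \emph{The lower estimates are sharp when $\lambda_0=0$.} By (a), it suffices to find test functions whose inner infimum is nonnegative. For $I$ and $\II$, take $f=e^{-x}$. For $R$, take $h=0$ if $\nu(0,D)=\infty$. Otherwise take $h=g'/g$ with $g(x)=1+\int_x^D(1-e^{-s})\,\nu(\dd s)$. Then $h\in\sH$ and $(-e^Cg')'=e^{-x}$, so $R(h)>0$ by \eqref{ric}.
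\end{proof}

\section{Supplement to the ND-case}

The proof above did not use $u_{\lambda_0}(D)=0$, nor any enlargement of the domain in \eqref{def}. These facts, which are Lemma 6 and part of Proposition 1 in \cite{CWZ}, now follow from Lemma \ref{L1}. The subtraction of $u(D)$ in part (2) below is taken from \cite{CWZ,CWZp}.

\begin{pro}
Assume \eqref{hyp}.

$(1)$ The value of \eqref{def} is unchanged if all $f\in\sC^1(0,D)\cap\sC[0,D]$ with $f(D)=0$ are allowed.

$(2)$ If $\lambda_0>0$, then $u=u_{\lambda_0}$ satisfies $u(D)=0$, and so $\II(u)^{-1}\equiv\lambda_0$ on $(0,D)$.

$(3)$ In Theorem \ref{T}\,$(1)$, one may restrict $\tF_I$ to the functions with $x_0=0$. In Theorem \ref{T}\,$(2)$, one may replace $\sF_{\II}$ by $\sF_I$, and $\tF_{\II}$ by either $\tF_I$ or $\tF_{\II}\cup\tF_{\II}'$, where
$$\tF_{\II}'=\{f\in\sC[0,D]: f>0,\ f\II(f)\in L^2(\mu)\}.$$
\end{pro}

\begin{proof}
(1) The new infimum lies in $[0,\lambda_0]$. If $\lambda_0>0$, it is at least $\lambda_0$ by Lemma \ref{L1}\,(1) with $g=u_{\lambda_0}$.

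(2) Let $c=u(D)\in[0,1)$ and $g=u-c$. Since $u\leqslant1$, we have $0<g\leqslant(1-c)u$ on $(0,D)$. Thus $-e^Cg'=\lambda_0Ju\geqslant\lambda_0(1-c)^{-1}Jg$. Lemma \ref{L1}\,(1) gives $\lambda_0\geqslant\lambda_0/(1-c)$, so $c=0$.

(3) The test functions in steps (c)--(e) already belong to the smaller classes. For $f\in\tF_{\II}'$, put $g=f\II(f)$, so that $g(D)=0$. Tonelli's theorem gives $\E(g)=\mu(fg)\leqslant\mu(g^2)\sup\II(f)^{-1}$. By (1), $\lambda_0\leqslant\sup\II(f)^{-1}$.
\end{proof}

\end{document}
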